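# Severe inconsistency of Gibbs-type and multinomial process mixtures for the number of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alamichel, Bystrova, Arbel and Kon Kam King studied mixtures based on Gibbs-type and multinomial processes, and concluded that the posterior probability of the true number of components stays away from one. We show that, for well-specified models, it tends to zero almost surely. For Gibbs-type priors we give a necessary and sufficient condition for this to hold throughout a class of models with no smoothness, compactness or identifiability assumption. The condition also corrects the earlier statement, which fails for some Gibbs-type priors. For the Dirichlet and normalized generalized gamma multinomial processes, the posterior fills all available components. The same holds for the Pitman–Yor multinomial process under a regularity condition that cannot be omitted. For strongly identifiable kernels we find the speed of this convergence for all three priors, and the exact threshold at which the Pitman–Yor multinomial process sends its extra weights to zero.

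**Keywords:** Clustering; Gibbs-type process; Multinomial process; Overfitted mixtures; Posterior inconsistency

## 1 Introduction

**Motivation.** Suppose that observations $X_{1:n}$ come from a mixture with $K_0$ components, and that we fit a Bayesian mixture with $K>K_0$ components, where $K$ may be infinite. It is common to estimate $K_0$ by the number $K_n$ of clusters, that is, of components that receive an observation. Write $\Pi_n=\Pi(\cdot\mid X_{1:n})$. The general negative results on this practice have the form
$$\limsup_{n\to\infty}\Pi_n(K_n=k)<1\quad\text{almost surely},\qquad k<K.\tag{1}$$
This leaves open whether the posterior mode is consistent, and even whether $\Pi_n(K_n=K_0)$ tends to $0.99$. We study the stronger property
$$\lim_{n\to\infty}\Pi_n(K_n=k)=0\quad\text{almost surely, for every }k<K,\tag{2}$$
which we call *severe inconsistency*, after Miller and Harrison (2013). Under (2), the posterior of $K_n$ converges to $K$, whatever the value of $K_0$.

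**Asymptotic properties of the number of clusters.** Miller and Harrison (2014) proved (1) for Dirichlet and Pitman–Yor process mixtures, including finite symmetric Dirichlet weights. Alamichel et al. (2022) stated it for all Gibbs-type processes with $0\le\sigma<1$ and for three multinomial processes. They left open the general normalized random measures and their multinomial versions. They also showed that the theorem of Rousseau and Mengersen (2011) on vanishing extra weights does not apply to the Pitman–Yor multinomial process.

Stronger conclusions are available for particular Dirichlet process mixtures. Miller and Harrison (2013) showed that $\Pi_n(K_n=1)\to0$ for a normal mixture fitted to standard normal data. Yang et al. (2019) bounded ratios of consecutive posterior probabilities for univariate Gaussian kernels, and state that these ratios diverge for a uniform base measure. Ascolani (2026) proved that $K_n$ is of order $\log n$ in probability, for smooth location kernels, a compact parameter space and a sufficiently large concentration parameter.

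Other specifications behave differently. Ascolani et al. (2023) obtained consistency for certain kernels by putting a prior on the concentration parameter. Cai et al. (2021) proved divergence for mixtures of finite mixtures with a misspecified kernel.

**Contributions and outline.** Our results are summarized in Table 1.

- For Gibbs-type priors, one explicit condition decides whether (2) holds in every admissible model or even (1) fails in some (Theorem 2). Admissible models include well-specified exponential families with unbounded parameter spaces.
- We prove (2) for a large class of normalized random measures and their multinomial versions, and show that (1) can fail outside it (Theorem 3, Proposition 1).
- We find the speed in (2) for the three multinomial processes (Theorem 4), and the emptying threshold of the Pitman–Yor multinomial process (Theorem 5).

*Table 1. Main results. The last column is for $K_0\le k<K$, under the conditions of Section 4, where its notation is defined.*

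| Prior | Posterior limit of $K_n$ | Size of $\Pi_n(K_n=k)$ |
|---|---|---|
| Gibbs-type with $\liminf V_{n,2}/V_{n,1}>0$ | $\infty$ (Theorem 2) | not studied |
| Dirichlet multinomial | $K$ (Theorem 3) | $r_n(\alpha/K,d/2)^{K-k}$ |
| Normalized generalized gamma multinomial | $K$ (Theorem 3) | $\exp\{-(\kappa_k+o_P(1))n^{\sigma/(1+\sigma)}\}$ |
| Pitman–Yor multinomial | $K$ (Theorem 4) | $r_n(\alpha+K_0\sigma,\ d(K-K_0)/2)$ |

Section 2 introduces the priors. Section 3 gives the inconsistency results and Section 4 the rates. All proofs are in the appendices.

## 2 Bayesian mixture models and mixing measures

### 2.1 Mixture model

Let $(f_\theta)_{\theta\in\Theta}$ be jointly measurable probability densities with respect to a sigma-finite measure on a Borel subset $\mathcal X$ of a Euclidean space. The mixing measure is $G=\sum_jw_j\delta_{\theta_j}$. The weights sum to one, and the atoms are i.i.d. from a base measure $H$, independently of the weights. Given these, the allocations $z_i$ are i.i.d. with law $w$, and the $X_i$ are independent with densities $f_{\theta_{z_i}}$.

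The clusters are the blocks of the partition induced by $z_{1:n}$. We write $f_G=\int f_\theta\,G(d\theta)$, and $P_\theta,P_G$ for the laws with densities $f_\theta,f_G$. The joint law of all variables under the model is $\Pi$, with expectation $\mathbb E$.

The actual data are i.i.d. from a law $P_0$ with density $f_0$ and expectation $\mathbb E_0$. Limits of posterior probabilities refer to this law. The empirical measure is $P_n$.

### 2.2 Gibbs-type processes

A prior is of Gibbs type with index $\sigma\in[0,1)$ if a given unordered partition with block sizes $n_1,\dots,n_k$ has probability
$$V_{n,k}\prod_{j=1}^k(1-\sigma)_{n_j-1},\qquad\text{where } V_{n,k}=(n-k\sigma)V_{n+1,k}+V_{n+1,k+1},\quad V_{1,1}=1.\tag{3}$$
Here $(x)_n$ is the ascending factorial; see Gnedin and Pitman (2006). For the Pitman–Yor process with $\alpha>-\sigma$, we have $V_{n,k+1}/V_{n,k}=\alpha+k\sigma$. The case $\sigma=0$ is the Dirichlet process.

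### 2.3 Normalized random measures and finite-dimensional representations

Let $\rho$ be an infinite measure on $(0,\infty)$ such that $\psi(u)=\int(1-e^{-us})\rho(ds)$ is finite. Normalizing the points of a Poisson process with intensity $\rho$ gives the weights of a normalized random measure with independent increments (NRMI; Regazzini et al., 2003). For these and for Gibbs-type priors we set $K=\infty$.

The associated normalized infinitely divisible multinomial (NIDM) process has $K<\infty$ weights $w_j=J_j/\sum_{l\le K}J_l$. The $J_j$ are i.i.d. with $\mathbb Ee^{-uJ_j}=e^{-\psi(u)/K}$ (Lijoi et al., 2020a). Two cases are of particular interest:

- the Dirichlet multinomial process (DMP), with $\psi(u)=\alpha\log(1+u)$;
- the normalized generalized gamma multinomial process (NGGM), with $\psi(u)=\frac\tau\sigma\{(u+\beta)^\sigma-\beta^\sigma\}$, $0<\sigma<1$ and $\tau,\beta>0$.

The Pitman–Yor multinomial process (PYM) assigns each Pitman–Yor weight uniformly at random to one of $K$ components (Lijoi et al., 2020b). We take $0<\sigma<1$, since $\sigma=0$ gives the DMP. By the stable representation of Pitman and Yor (1997), its weights are $S_j/\sum_lS_l$. Here the law of i.i.d. stable variables with $\mathbb Ee^{-uS_j}=e^{-u^\sigma}$ is tilted by $(\sum_lS_l)^{-\alpha}$. The NGGM with $\beta=0$ is the PYM with $\alpha=0$.

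## 3 Inconsistency results

### 3.1 The theorem of Miller and Harrison

Let $p(A)$ be the prior probability of an ordered partition $A$. Put $c_n(k)=n^{-1}\max p(A)/p(B)$, where $A$ has $k$ blocks and $B$ has $k+1$ blocks and is obtained from $A$ by splitting off a singleton.

**Condition 1.** For the given $k$, $\limsup_nc_n(k)<\infty$.

Miller and Harrison also use a condition on single-cluster marginal likelihoods. We need only one fact about it, from their theorem on the bounded case. For i.i.d. data on a countable space, it holds whenever some point has positive mass under both $P_0$ and $\int P_\theta\,H(d\theta)$.

**Theorem 1** (Miller and Harrison, 2014). *Under Condition 1 and the likelihood condition, $\limsup_n\Pi_n(K_n=k)<1$ almost surely.*

Let $U_n=\Pi(K_n=1)$. Since $c_n(1)=2U_n/\{n(U_{n-1}-U_n)\}$, Condition 1 at $k=1$ reads
$$\liminf_{n\to\infty}\ n\,(U_{n-1}/U_n-1)>0.\tag{4}$$
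It implies $U_n=O(n^{-c})$ for some $c>0$. For Gibbs-type priors, (3) gives
$$U_{n-1}/U_n-1=\frac{V_{n,2}}{(n-1-\sigma)V_{n,1}}.$$

### 3.2 Severe inconsistency of Gibbs-type processes

We replace the likelihood condition by two standard assumptions. The first says that the model is well specified.

**Condition 2.** The density $f_0$ is positive, and $\Pi(\mathrm{KL}(f_0,f_G)<\varepsilon)>0$ for every $\varepsilon>0$.

**Condition 3.** There is a positive probability density $f_*$ such that, for each $t>0$, the class $\{\min(1,tf_\theta/f_*):\theta\in\Theta\}$ is $P_0$-Glivenko–Cantelli.

We call the model *admissible* when both hold. Condition 2 covers the usual finite mixtures, but does not require $f_0$ to be one. Condition 3 holds for all discrete kernels, all exponential families, and all continuous kernels with compact $\Theta$. Appendix B gives details.

**Theorem 2** (Gibbs-type processes). *For a Gibbs-type prior with $0\le\sigma<1$, the following are equivalent:*

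*(a) $\liminf_nV_{n,2}/V_{n,1}>0$;*

*(b) inconsistency (1) holds in every admissible model;*

*(c) severe inconsistency (2) holds in every admissible model.*

*Moreover, let $0<\sigma<1$, whether or not (a) holds. In every admissible model where $P_0$ is not a weak limit of single kernels $P_\theta$,*
$$\liminf_n\Pi_n(K_n\le k)=0\quad\text{almost surely, for every }k.\tag{5}$$

In particular, (2) holds for every Dirichlet and Pitman–Yor process. An example is a multivariate Gaussian location-scale mixture with conjugate base measure, fitted to any finite Gaussian mixture.

The proof builds on Miller and Harrison's idea of splitting off a singleton. We split off up to $\varepsilon n$ small clusters at once, and show that the likelihood cost per cluster is a factor arbitrarily close to one. Necessity of (a) comes from the next result, which applies to any law of the weights.

**Proposition 1.** *If (4) fails, there is an admissible model with $K_0=1$, which also satisfies the likelihood condition of Theorem 1, such that $\limsup_n\Pi_n(K_n=1)=1$ almost surely.*

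**Remark.** Fix $\sigma\in(0,1)$ and give the Pitman–Yor parameter $\alpha$ a uniform prior on $(-\sigma,1)$. This is a Gibbs-type prior with
$$U_n=\mathbb E\big[(1-\sigma)_{n-1}/(1+\alpha)_{n-1}\big]=n^{-o(1)},$$
so (4) fails. Proposition 1 of Alamichel et al. (2022), which asserts Condition 1 and (1) for all Gibbs-type priors, therefore needs an additional hypothesis.

### 3.3 Severe inconsistency of normalized and multinomial processes

**Theorem 3** (NRMI and NIDM processes). *Suppose that $\int_1^\infty e^{bs}\rho(ds)<\infty$ for some $b>0$, and that $\liminf_{u\to\infty}u\psi'(u)>0$. Then the NRMI and its NIDM versions satisfy (2) in every admissible model. In particular, $\Pi_n(K_n=K)\to1$ almost surely for the DMP and the NGGM.*

The condition on $\psi'$ is necessary whenever $u\psi'(u)$ has a limit in $[0,\infty]$ and $K\ge2$. To see this, require one unnormalized weight to exceed a small $s>0$, and use $(1+x)^{-n}\ge e^{-nx}$. This gives $U_n\ge ce^{-\psi(n/s)}$. If $u\psi'(u)\to0$, then $U_n=n^{-o(1)}$ and Proposition 1 applies. Thus (1) does not extend to all NRMI or NIDM processes.

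The PYM is built from heavy-tailed variables, and admissibility is not enough for it. A single outlier can hold all its small weights at the scale $1/n$.

**Proposition 2.** *For every PYM with $K\ge3$, there is an admissible model with $K_0=1$ in which $\Pi_n(K_n=2)$ does not tend to zero in probability.*

The next section shows that ordinary regularity excludes this behaviour.

## 4 Rates for multinomial processes

Now let $\Theta\subset\mathbb R^d$ and $f_0=f_{G_0}>0$. We assume that $G_0=\sum_{l\le K_0}w_l^0\delta_{\theta_l^0}$ has positive weights and distinct interior atoms, and that $K_0<K<\infty$.

**Condition 4.**

(i) Near each $\theta_l^0$, $H$ has a Lebesgue density bounded away from zero and infinity, and $\theta\mapsto f_\theta/f_0\in L^2(P_0)$ is twice continuously differentiable.

(ii) The functions $f_{\theta_l^0}$, $l\le K_0$, and their first partial derivatives in $\theta$ are linearly independent.

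(iii) If the $G_m$ have at most $K$ atoms and $P_{G_m}\to P_0$ weakly, then $G_m\to G_0$ weakly.

**Condition 5.** Let $\varrho(\theta)=\min(1,\min_l|\theta-\theta_l^0|)$. There is a bounded measurable function $\varphi$, with values in a Euclidean space, such that $|P_G\varphi-P_0\varphi|\ge\int\varrho^2\,dG$ for all $G$ with at most $K$ atoms.

Condition 4 holds for Gaussian location and location-scale kernels when $H$ has a positive continuous density. Condition 5 is a form of second-order identifiability, close to inequalities of Chen (1995) and Gassiat and van Handel (2014). It holds for Gaussian location kernels on $\mathbb R^d$, and for strongly identifiable kernels on compact sets. These claims are checked in Appendix B.

### 4.1 Filling all components

We write $Y_n\asymp_Pr_n$ if both $Y_n/r_n$ and $r_n/Y_n$ are bounded in probability. Define
$$r_n(a,b)=\begin{cases}n^{-a/2},&a<b,\\ n^{-a/2}/\log n,&a=b,\\ n^{b/2-a},&a>b,\end{cases}\qquad\gamma=\alpha+K_0\sigma,\qquad\gamma_*=\frac{d(K-K_0)}2 .$$

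**Theorem 4.** *Assume Condition 4, and let $K_0\le k<K$.*

*(a) For the PYM, there is a constant $C$ such that, almost surely, $\Pi_n(K_n<K)\le(\log n)^Cr_n(\gamma,\gamma_*)$ for all large $n$. In particular, (2) holds. Under Condition 5,*
$$\Pi_n(K_n=k)\asymp_Pr_n(\gamma,\gamma_*).$$

*(b) For the DMP, under Condition 5,*
$$\Pi_n(K_n=k)\asymp_Pr_n(\alpha/K,d/2)^{K-k}.$$

*(c) For the NGGM, in probability,*
$$-\frac{\log\Pi_n(K_n=k)}{n^{\sigma/(1+\sigma)}}\longrightarrow\kappa_k:=\frac{1+\sigma}{\sigma}\Big\{\tau\beta^\sigma\Big(1-\frac kK\Big)\Big\}^{1/(1+\sigma)}.$$

For $\alpha/K=0.01$, the rate in (b) is $n^{-0.005}$ per empty component. This suggests why the simulations of Alamichel et al. (2022) show no inconsistency at that value.

### 4.2 Emptying extra components

A component can receive observations while its weight tends to zero. Rousseau and Mengersen (2011) showed that, for the DMP, the extra weights vanish if $\alpha/K<d/2$. The threshold for the PYM has a different form, and depends on the number of extra components. Let $w_{(1)}\ge\dots\ge w_{(K)}$ be the ordered weights.

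**Theorem 5.** *Consider the PYM under Conditions 4 and 5, and let $M_n\to\infty$. The following limits hold in probability.*

*(a) If $\gamma<\gamma_*$, then $\Pi_n\big(M_n^{-1}\le\sqrt n\,w_{(j)}\le M_n\text{ for all }j>K_0\big)\to1$.*

*(b) If $\gamma=\gamma_*$, then $\Pi_n(w_{(K_0+1)}>\varepsilon)\to0$ for every $\varepsilon>0$.*

*(c) If $\gamma>\gamma_*$, then $\Pi_n(w_{(K)}\ge M_n^{-1})\to1$.*

*Thus the extra weights vanish if and only if $\alpha+K_0\sigma\le d(K-K_0)/2$.*

## 5 Discussion

For the standard priors studied here, the posterior number of clusters converges to the number of components that the prior allows. With a multinomial prior, its mean, median and mode all converge to $K$. This happens even when the extra weights vanish.

Some limits of the results should be noted. Unlike Theorem 1, they require a well-specified model. We have not shown that Condition 3 is necessary. Theorem 3 does not classify Lévy measures without an exponential moment, or those for which $u\psi'(u)$ oscillates with lower limit zero. Finally, Condition 5 excludes Gaussian location-scale kernels. For those we obtain severe inconsistency for all three multinomial priors, but not the exact polynomial orders.

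## Appendix A. Proofs of the results of Section 3

The letters $c,C$ denote positive constants that may change from line to line. For an event $E$ involving the latent variables and possibly the data, put
$$L_n(G)=\prod_{i\le n}\frac{f_G(X_i)}{f_0(X_i)},\qquad Z_n=\mathbb EL_n(G),\qquad N_n(E)=\mathbb E\Big[1_E\prod_{i\le n}\frac{f_{\theta_{z_i}}(X_i)}{f_0(X_i)}\Big],$$
where the expectations keep the data fixed. Since $f_0>0$,
$$\Pi_n(E)=N_n(E)/Z_n,\qquad\mathbb E_0N_n(E)=\Pi(E).\tag{6}$$
We call events $E_n$ *negligible* if $\Pi_n(E_n)\to0$ almost surely.

### A.1 Two lemmas for admissible models

The first lemma is the classical argument of Schwartz (1965) and Barron et al. (1999), applied to joint events.

**Lemma 1.** *If $\Pi(E_n)\le Ce^{-cn}$, then the $E_n$ are negligible.*

*Proof.* By (6), Markov's inequality and Borel–Cantelli, $N_n(E_n)\le e^{-cn/2}$ eventually. By Condition 2, the strong law, Fubini's theorem and Fatou's lemma, $e^{cn/4}Z_n\to\infty$ almost surely. ∎

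Let $\hat f=n^{-1}\sum_if_{\theta_{z_i}}$. Under $\Pi$, given the latent variables, the observations are independent with average density $\hat f$. Hence Hoeffding's inequality applies to $P_ng-\int g\hat f$, for any bounded $g$ determined by the latent variables.

**Lemma 2.** *Given $k\ge1$ and $\delta\in(0,1)$, there are $M,\eta>0$ with the following property. For a nonnegative function $g$, set*
$$\Theta(g)=\{\vartheta:P_n\min(M,f_\vartheta/g)\ge1-\delta\},$$
*where the minimum is $M$ on $\{g=0\}$. Let $\tilde f\ge\hat f$ be determined by the latent variables and satisfy $\int\tilde f\le1+\eta$. Then the events $\{K_n\le k,\ H(\Theta(\tilde f))<1-\delta\}$ are negligible.*

*Proof.* Put $f_\wedge=\min(f_0,f_*)>0$. By dominated convergence there is $B\ge1$ such that
$$\Theta'=\Big\{\vartheta:\int(f_\vartheta-Bf_\wedge)_+\le\delta/4\Big\}$$
has $H(\Theta')\ge1-\delta/2$. Take $\lambda=\delta/\{4B(k+3)\}$, $M=B/\lambda^2$ and $\eta=\delta/(4M)$.

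Suppose that $K_n\le k$. Call a cluster large if its size is at least $\lambda n$, and put
$$u=\min\Big(1,\max_{j\text{ large}}\frac{f_{\theta_j}}{\lambda f_*}\Big).$$
For a large cluster $j$, we have $f_{\theta_j}\le\lambda f_*$ on $\{u<1\}$. The other clusters have total proportion at most $k\lambda$. So $\int(1-u)\hat f\le(k+1)\lambda$. By Hoeffding's inequality and Lemma 1, $P_n(1-u)\le(k+2)\lambda$ outside negligible events.

Maxima of $k$ members of a bounded Glivenko–Cantelli class form a Glivenko–Cantelli class (van der Vaart and Wellner, 2000). By Condition 3, we may therefore assume that $P_0(1-u)\le(k+3)\lambda$. Since $M\hat f\ge M\lambda^2uf_*\ge Buf_\wedge$, every $\vartheta\in\Theta'$ satisfies
$$\int(f_\vartheta-M\hat f)_+\le\delta/4+BP_0(1-u)\le\delta/2.$$
It follows that
$$\int\hat f\min(M,f_\vartheta/\tilde f)\ge\int\min(M\tilde f,f_\vartheta)-M\eta\ge1-3\delta/4.$$

For fixed $\vartheta$, the corresponding empirical mean falls more than $\delta/4$ below the left side with $\Pi$-probability at most $e^{-cn}$. By Fubini's theorem and Markov's inequality, the set of such $\vartheta$ has $H$-measure above $\delta/2$ with probability at most $2e^{-cn}/\delta$. Lemma 1 completes the proof. ∎

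### A.2 Proof of Theorem 2

Let $\mathcal S_{r,h}$ be the sum of $\prod_j(1-\sigma)_{n_j-1}$ over the partitions of $r$ points into $h$ blocks, with $\mathcal S_{0,0}=1$. The exponential formula gives
$$\sum_r\mathcal S_{r,h}\frac{x^r}{r!}=\frac{Y(x)^h}{h!},\qquad Y(x)=\sum_{r\ge1}(1-\sigma)_{r-1}\frac{x^r}{r!}.\tag{7}$$
If $\sigma>0$, then $Y(x)=\{1-(1-x)^\sigma\}/\sigma$ and $Y(1)=1/\sigma$. If $\sigma=0$, then $Y(1)=\infty$.

Fix $1\le j\le k$ and $\lambda>0$. Let $B_n$ be the event that $K_n=k$ and at least $j$ clusters have size at least $\lambda n$. For $j=1$ and $\lambda=1/k$, this is simply $\{K_n=k\}$.

**Lemma 3.** *For each $0<y<Y(1)$, there are $\varepsilon>0$ and events $B_n'\subset B_n$, with $B_n\setminus B_n'$ negligible, such that for all large $n$ and all $k\le\ell\le\varepsilon n$,*
$$V_{n,k}\,\Pi_n(K_n=\ell)\ge V_{n,\ell}\,\frac{(k-j)!}{(\ell-j)!}\,y^{\ell-k}\,\Pi_n(B_n').\tag{8}$$

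*Proof.* Choose an integer $R$ and $\delta\in(0,1/2)$ such that
$$(1-\delta)\sum_{r=1}^R(1-\sigma)_{r-1}\frac{(1-2\delta)^r}{r!}\ge y.\tag{9}$$
Take $M,\eta$ from Lemma 2, and then $\varepsilon$ with $R\varepsilon\le\min(\eta/k,\delta/M,\lambda/2)$.

Represent a labelled partition by a surjection $z$ onto its labels, with block sizes $n_l$. Give it the weight
$$\omega(z,\theta)=\prod_l(1-\sigma)_{n_l-1}\prod_if_{\theta_{z_i}}(X_i).$$
For $z$ with $k$ labels, put $\tilde f_z=\sum_{l\le k}(n_l/n+\eta/k)f_{\theta_l}$. Let $B_n'=B_n\cap\{H(\Theta(\tilde f_z))\ge1-\delta\}$, so that $B_n\setminus B_n'$ is negligible by Lemma 2. Up to a common normalizing factor, $\Pi_n(B_n')$ equals $V_{n,k}W/k!$, where $W=\sum_z\int_{B_n'}\omega\,dH^k$.

Put $h=\ell-k$. Let $W'$ be the sum of $\int\omega\,dH^\ell$ over surjections with $\ell$ labels such that the last $h$ blocks have size at most $R$, and at least $j$ blocks have size greater than $R$. In such a labelling, $j$ specified blocks of size greater than $R$ must have labels at most $k$. So each unordered partition is counted at most $k!(\ell-j)!/(k-j)!$ times. It therefore suffices to prove that $W'\ge y^hW$.

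Fix the last blocks $I_1,\dots,I_h$, with union $I$. Fix also a surjection $z'$ from the remaining indices onto $\{1,\dots,k\}$, with block sizes $n_l'$. Put $F=\sum_{l\le k}(n_l'+|I|)f_{\theta_l}$. Summing over the extensions $z$ of $z'$ to all $n$ indices, with labels at most $k$, gives
$$\sum_z\omega(z,\theta)\le\omega(z',\theta)\prod_{i\in I}F(X_i).$$
Since $|I|\le\eta n/k$, every extension satisfies $F\le n\tilde f_z$. Omitting terms of weight zero, we obtain
$$\omega(z',\theta)\ge\sum_z\frac{\omega(z,\theta)}{\prod_{i\in I}n\tilde f_z(X_i)}.$$

Write $\xi_i(\vartheta)=n^{-1}\min\{M,f_\vartheta(X_i)/\tilde f_z(X_i)\}$. Insert the last bound in $W'$ and exchange the sums:
$$W'\ge\sum_z\int_{B_n'}\omega(z,\theta)\sum_{I_1,\dots,I_h}\ \prod_{a=1}^h\Big[(1-\sigma)_{|I_a|-1}\int\prod_{i\in I_a}\xi_i(\vartheta)\,H(d\vartheta)\Big]\,dH^k.$$
Here we keep only disjoint sets $I_a$, of sizes $1$ to $R$, that avoid the least element of each block of $z$. The restriction of $z$ is then surjective. It also has $j$ blocks of size at least $\lambda n/2>R$, as required.

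Choose the elements of $I_1,\dots,I_h$ one at a time. At each step at most $R\ell\le\delta n/M$ indices are unavailable. For $\vartheta\in\Theta(\tilde f_z)$, the sum of $\xi_i(\vartheta)$ over the available indices is thus at least $1-2\delta$. By (9), the sum over each $I_a$ contributes at least $y$, whatever the earlier choices. Hence $W'\ge y^hW$. ∎

**The case $\sigma=0$.** Gnedin and Pitman (2006) show that $V_{n,k}=\mathbb E[\alpha^{k-1}/(\alpha+1)_{n-1}]$ for a random $\alpha\ge0$, which is finite because the weights sum to one. By Cauchy–Schwarz, $V_{n,k+1}/V_{n,k}\ge V_{n,2}/V_{n,1}$. Assume (a), and apply (8) with $j=1$, $\lambda=1/k$ and $\ell=k+1$. This gives $\limsup\Pi_n(K_n=k)\le Ck/y$ for every $y$, which proves (c).

**A bound for $0<\sigma<1$.** Let $j\in\{1,2\}$, suppose that $V_{n,j}>0$ for all $n\ge j$, and put $Q_n=V_{n,j}\Gamma(n-j\sigma)$. We claim that, for every integer $t\ge3$, almost surely,
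$$\Pi_n(B_n)\le2(3/\sigma)^k\,\frac{Q_{\lfloor n/2\rfloor}}{Q_{\lfloor n/t\rfloor}}+o(1).\tag{10}$$

For $m\le n$, count the extensions of a partition of $m$ points according to the number $r$ of points in new blocks. This gives
$$q_{m,\ell}:=Q_m\,\Pi(K_n=\ell\mid K_m=j)=\Gamma(n-j\sigma)V_{n,\ell}\sum_{r=0}^{n-m}\frac{\mathcal S_{r,\ell-j}}{r!}\prod_{i=0}^{r-1}\frac{n-m-i}{n-1-j\sigma-i}.\tag{11}$$
Taking $\ell=j$ shows that $Q_n$ is nonincreasing. Counting only the partitions with $j-1$ singletons gives $\Pi(K_m=j)\ge cV_{m,j}\Gamma(m-\sigma)$. Therefore
$$Q_m\le Cm^{-(j-1)\sigma}\,\Pi(K_m=j).\tag{12}$$

Now set $m=\lfloor n/t\rfloor$, $m'=\lfloor n/2\rfloor$, $y=Y(1-1/(2t))<1/\sigma$, and
$$b_\ell=\Gamma(n-j\sigma)V_{n,\ell}\,\frac{y^{\ell-j}}{(\ell-j)!}.$$
For large $n$, every ratio in the product in (11) is at most $1-1/(2t)$. By (7), $q_{m,\ell}\le b_\ell$ for all $\ell$. For $\ell\le k$, the single term $r=\ell-j$ gives $q_{m',\ell}\ge(3y)^{j-\ell}b_\ell$. Thus $\sum_{\ell=j}^kb_\ell\le(3/\sigma)^kQ_{m'}$.

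Inequality (8) says that $b_\ell\Pi_n(B_n')\le b_k\Pi_n(K_n=\ell)$ for $k\le\ell\le\varepsilon n$. Summing, we find
$$\Pi_n(B_n')\sum_{j\le\ell\le\varepsilon n}q_{m,\ell}\le\sum_{\ell=j}^kb_\ell\le(3/\sigma)^kQ_{m'}.\tag{13}$$

Given a partition with more than $\varepsilon n$ blocks, mark one point in each block. A uniform subset of size $m$ contains at most $j$ marked points with exponentially small probability. By exchangeability, $\Pi(K_m=j,K_n>\varepsilon n)\le Ce^{-cn}$. By (12), the sum on the left of (13) is therefore at least $Q_m-C_1e^{-cn}$ for some $C_1$.

This proves (10) along the $n$ for which $Q_m\ge2C_1e^{-cn}$. Along the remaining $n$, (7) at $x=1$ gives
$$\Pi(K_n=k)=V_{n,k}\mathcal S_{n,k}\le V_{n,k}\,n!\,\sigma^{-k}\le Cn^3b_k\le Cn^3Q_m.$$
This is exponentially small, so (10) follows from Lemma 1.

**Conclusion.** Take $j=1$ and $\lambda=1/k$. Then $Q_n$ is proportional to $U_n$. Under (a), (4) gives $\limsup Q_{\lfloor n/2\rfloor}/Q_{\lfloor n/t\rfloor}\le(2/t)^c$, with $c>0$ independent of $t$. Letting $t\to\infty$ in (10) proves (c). Clearly (c) implies (b), and (b) implies (a) by Proposition 1.

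It remains to prove (5). By hypothesis, there is a bounded vector-valued $\varphi$ with $|P_\theta\varphi-P_0\varphi|\ge3$ for all $\theta$. Suppose that $K_n\le k$ and only one cluster has size at least $\lambda n$. If $\lambda$ is small enough, then $|\int\varphi\hat f-P_0\varphi|\ge2$. These events are negligible, by the strong law, Hoeffding's inequality and Lemma 1.

Condition 2 and the hypothesis on $P_0$ exclude the prior with a single atom, so $V_{n,2}>0$. Summing (10) with $j=2$ gives
$$\Pi_n(K_n\le k)\le2k(3/\sigma)^kQ_{\lfloor n/2\rfloor}/Q_{\lfloor n/t\rfloor}+o(1).$$
By (12), $Q_m\le Cm^{-\sigma}$. Hence $\liminf_iQ_{s^i}/Q_{s^{i-1}}\le s^{-\sigma}$ for every integer $s\ge2$. Take $t=2s$ and $n=2s^i$, and then let $s\to\infty$. ∎

### A.3 Proof of Theorem 3

Fix $k<K$. Put $K'=K$ for an NIDM process and $K'=k+1$ for an NRMI. In both cases
$$G=\frac{\sum_{j\le K'}J_jG_j}{\sum_{j\le K'}J_j},$$
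with i.i.d. pieces $(J_j,G_j)$ and $\phi(u):=\mathbb Ee^{-uJ_j}=e^{-\psi(u)/K'}$. In the first case $G_j=\delta_{\theta_j}$. In the second, we split the Poisson process into $K'$ independent parts.

If $K_n\le k$, some piece receives no observation. By symmetry, it suffices to treat
$$E_n=\{K_n\le k,\text{ and piece }K'\text{ is empty}\}.$$
Let $T=\sum_{j<K'}J_j$, $G'=\sum_{j<K'}J_jG_j/T$ and $a_n(T)=\mathbb E[(1+J_{K'}/T)^{-n}\mid T]$.

Choose $c_0,u_0>0$ such that $u\psi'(u)\ge c_0K'$ for $u\ge u_0$. Fix $\delta\in(0,1/8)$ and take $M,\eta$ from Lemma 2. Choose $\varepsilon\in(0,1)$ such that $\log(1+y)\ge(1-\delta)y$ on $[0,\varepsilon M]$. Let $\mathcal G_n$ be the event
$$T\le4\delta n/u_0,\qquad a_n(T)\ge e^{-\delta\varepsilon n},\qquad H(\Theta(f_{G'}))\ge1-\delta.$$
It depends only on $T$, $G'$ and the data.

We first check that $E_n\setminus\mathcal G_n$ is negligible. For the first two requirements, this follows from Lemma 1: $T$ has an exponential moment, and $\Pi(E_n\mid T)\le a_n(T)$. For the third, condition on the weights and on the last piece being empty. The allocations are then i.i.d. from the weights $v$ of $G'$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\sup_l|n_l/n-v_l|\le\eta/k$ outside an exponentially unlikely event. If also $K_n\le k$, then
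$$\sum_l(v_l-n_l/n)_+=\sum_l(n_l/n-v_l)_+\le\eta.$$
Apply Lemma 2 with $\tilde f=\max(\hat f,f_{G'})$ when this bound holds, and $\tilde f=\hat f$ otherwise.

Next,
$$N_n(E_n\cap\mathcal G_n)\le\mathbb E[1_{\mathcal G_n}L_n(G')\,a_n(T)].\tag{14}$$
To bound $Z_n$, fix $(T,G')$ in $\mathcal G_n$ with $L_n(G')>0$, and fix $J_{K'}$. The conditional mean of $G_{K'}$ is $H$. So, with conditional probability at least $1/2$, $G_{K'}$ gives mass at least $1-2\delta$ to $\Theta(f_{G'})$. By concavity, we then have $P_n\min(M,f_{G_{K'}}/f_{G'})\ge1-3\delta$. If in addition $x=J_{K'}/T\le\varepsilon$, then
$$\frac{L_n(G)}{L_n(G')}=(1+x)^{-n}\prod_i\Big(1+x\frac{f_{G_{K'}}(X_i)}{f_{G'}(X_i)}\Big)\ge e^{-4\delta nx}.$$
Consequently,
$$Z_n\ge\tfrac12\,\mathbb E\big[1_{\mathcal G_n}L_n(G')\{\phi(4\delta n/T)-e^{-4\delta\varepsilon n}\}\big].\tag{15}$$

On $\mathcal G_n$, the bound on $\psi'$ and the inequality $(1+x)^{-1}\le e^{-x/2}$ for $0\le x\le1$ give
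$$\phi(4\delta n/T)\ge(8\delta)^{-c_0}\phi(n/(2T))\ge(8\delta)^{-c_0}\{a_n(T)-2^{-n}\}.$$
Both $2^{-n}$ and $e^{-4\delta\varepsilon n}$ are $o(a_n(T))$, uniformly on $\mathcal G_n$. Comparing (14) and (15) yields $\limsup\Pi_n(E_n)\le2(8\delta)^{c_0}$ almost surely. Let $\delta\to0$. ∎

### A.4 Proof of Proposition 1

The sequence $U_n=\mathbb E\sum_jw_j^n$ is positive, nonincreasing and log-convex. Hence $U_m/U_{tm}\le(U_{m-1}/U_m)^{tm}$. Failure of (4) therefore implies
$$\liminf_mU_m/U_{tm}=1\ \text{ for every integer }t\ge1,\qquad U_n^{1/n}\to1.\tag{16}$$

We choose integers $1=n_0<n_1<\cdots$ below, with $n_i\ge8n_{i-1}$. On $\mathcal X=\{0,1,\dots\}$, put $g(i)=2^{-i}$ and $f_0(i)=2^{-i}/n_i$ for $i\ge1$, with the remaining mass of $f_0$ at zero. The kernels are $f_\theta=(1-\theta)f_0+\theta g$, $\theta\in[0,1]$.

Let $H$ spread mass $h_i$ uniformly on $[1/(2n_i),1/n_i]$, where $h_i=U_{n_i}/n_i^3$ for $i\ge1$ and $h_0$ is the remaining mass. Then $\sum_{l\ge i}h_l\le2h_i$ for $i\ge1$.

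By (16), the largest weight is arbitrarily close to one with positive probability. Since $f_G\ge(1-\int\theta\,dG)f_0$, Condition 2 holds. Condition 3 holds because $\mathcal X$ is countable. The likelihood condition holds by the criterion in Section 3.1, applied to the point zero.

Fix $i\ge1$ and write $n=n_i$. For all data,
$$N_n(K_n=1)\ge U_nh_i(1-1/n)^n\ge U_nh_i/4.$$
Let $\Omega_i$ be the event that none of the $n$ observations equals $i$. Then $P_0(\Omega_i^c)\le2^{-i}$. Call an atom rare if $\theta\le1/n_i$. Every other atom has $f_\theta(i)\ge\kappa:=2^{-i-1}/n_{i-1}$. Separate the cases of no, one, and several clusters with rare atoms:
$$\Pi(K_n\ge2,\Omega_i)\le e^{-\kappa n}+2h_i\Big(\mathbb E\sum_A(1-\kappa)^{n-|A|}-U_n\Big)+4n^2h_i^2,$$
where the sum runs over the clusters.

Mark each index independently with probability $\kappa$. Then $(1-\kappa)^{n-|A|}$ is the probability that $A$ contains all the marks. Take $n=tm$ with $t=2/\kappa$. There are fewer than $m$ marks with probability at most $e^{-\kappa n/8}$. By exchangeability, the expectation above is thus at most $U_m+ne^{-\kappa n/8}$.

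By (16), we can choose $m$ so that $\Pi(K_n\ge2,\Omega_i)\le4^{-i}U_nh_i$. Now (6), Markov's inequality and Borel–Cantelli give $N_{n_i}(K_{n_i}\ge2)/N_{n_i}(K_{n_i}=1)\to0$ almost surely. ∎

### A.5 Proof of Proposition 2

Let $p_\sigma$ be the stable density. It is positive and continuous on $(0,\infty)$, is asymptotic to a multiple of $s^{-1-\sigma}$ at infinity, and vanishes faster than every power at zero (Zolotarev, 1986).

**Lemma 4.** *Let $1\le j<K$, $\lambda>0$, $\gamma_j=\alpha+j\sigma$ and $x=(w_{j+1},\dots,w_K)$. On $\{w_1,\dots,w_j\ge\lambda\}$, the density of the PYM weights lies between $c\nu_-(x)$ and $C\nu_+(x)$, where*
$$\nu_-(x)=\int_1^\infty t^{-1-\gamma_j}\prod_ltp_\sigma(tx_l)\,dt,\qquad\nu_+(x)=\int_0^\infty(1+t)^{-1-\gamma_j}\prod_ltp_\sigma(tx_l)\,dt.$$
*Moreover, for each coordinate $x_l$,*
$$\int e^{-nx_l/2}\nu_+(x)\,dx\le Cn^{-\gamma_j},\qquad\int_{[1/n,2/n]^{K-j}}\nu_-(x)\,dx\ge cn^{-\gamma_j}.\tag{17}$$

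*Proof.* The density is proportional to $\int_0^\infty t^{K-1-\alpha}\prod_{l\le K}p_\sigma(tw_l)\,dt$. Applying the estimates on $p_\sigma$ to the first $j$ factors gives the two bounds. The first integral in (17) equals $\int_0^\infty(1+t)^{-1-\gamma_j}e^{-(n/(2t))^\sigma}dt$, and we substitute $t=nu$. For the second, we restrict to $t\in[n,2n]$. ∎

*Proof of Proposition 2.* A component of weight $x$ receives at most one observation with probability at most $Ce^{-nx/2}$. Lemma 4 and Hoeffding's inequality thus give, for $j=1,2$ and fixed $\lambda>0$,
$$\Pi(\text{there is a singleton, and }j\text{ clusters have size}\ge\lambda n)=O(n^{-\alpha-j\sigma}).\tag{18}$$
Also, by (17), the cluster sizes are $(n-1,1)$ with probability at least $cn^{-\alpha-\sigma}$.

Take $n_1$ large and $n_{i+1}\ge n_i^2$, with further growth specified below. On $\{0,1,\dots\}$, let $f_0(l)=1/n_l$ for $l\ge1$. Let $g_i(l)=f_0(l)$ for $1\le l<i$, and $g_i(l)=e^{-\sqrt{n_l}}$ for $l\ge i$. In each case the remaining mass is at zero.

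The kernels are $f_0$, the $g_i$, and the point masses $\delta_i$, $i\ge1$. Give each of $g_i$ and $\delta_i$ the $H$-mass $h_i$, where $h_{i+1}=e^{-\sqrt{n_i}}$ and $h_1$ normalizes. The model is admissible, because $\mathrm{KL}(f_0,g_i)\le\sum_{l\ge i}n_l^{-1/2}\to0$.

Fix $i\ge2$ and $n=n_i$. Let $\Omega_i$ be the event that exactly one observation equals $i$, none is larger, at least $n/2$ equal zero, and at least $n/(2n_{i-1})$ equal $i-1$. Then $P_0(\Omega_i)\to1/e$. On $\Omega_i$, assigning the value $i$ to $\delta_i$ and all other observations to $g_i$ gives
$$N_n(K_n=2)\ge ch_i^2n^{-\alpha-\sigma}.$$

Under $\Pi$, the following hold outside an event of probability $O(ne^{-\sqrt n})$, with a constant depending on $n_{i-1}$:

- no atom has index above $i$;
- no observation from a $g$-kernel equals $i$;
- at most $n/(4n_{i-1})$ observations from the kernels $g_l$, $l<i$, equal $i-1$.

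Together with $\Omega_i$, these force a singleton with atom $\delta_i$. If another atom is $g_i$, the probability is at most $Ch_i^2n^{-\alpha-\sigma}$, by (18) with $j=1$ and $\lambda=1/K$. This $C$ does not depend on $i$. Otherwise, a cluster with atom $\delta_{i-1}$ and a cluster with a $g$-atom both have size at least $n/(4Kn_{i-1})$. By (18), this has probability $O(n^{-\alpha-2\sigma})$, with a constant depending only on $n_{i-1}$.

Since $h_i$ depends only on $n_{i-1}$, we can take $n_i$ so large that
$$\mathbb E_0[Z_n1_{\Omega_i}]=\Pi(\Omega_i)\le2Ch_i^2n^{-\alpha-\sigma}.$$
By Markov's inequality, $\Pi_n(K_n=2)\ge c/(20C)$ with probability at least $1/4$, for all large $i$. ∎

## Appendix B. Details on the conditions

**Condition 2.** For a finite mixture $f_0$, the log-sum inequality gives
$$\mathrm{KL}(f_0,f_G)\le\sum_{l\le K_0}w_l^0\{\log(w_l^0/w_l)+\mathrm{KL}(f_{\theta_l^0},f_{\theta_l})\}.$$
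Two properties therefore suffice. First, $H$ charges every Kullback–Leibler neighbourhood of each true atom. Second, some $K_0$ weights are arbitrarily close to the true ones with positive probability. The second property holds for the Dirichlet, Pitman–Yor and normalized generalized gamma processes, and for their multinomial versions.

**Condition 3.** On a countable space, $P_n\to P_0$ in total variation almost surely. For an exponential family, take $f_*$ in the family. The functions $\log(f_\theta/f_*)$ then lie in a finite-dimensional space, so their bounded monotone transforms form a VC-subgraph class. For compact $\Theta$ and kernels continuous in $\theta$, the condition is the classical uniform law of large numbers.

**Condition 4 for Gaussian kernels.** Part (i) follows from $f_0\ge w_l^0f_{\theta_l^0}$ and dominated convergence. Part (ii) is first-order identifiability of the Gaussian family (Ho and Nguyen, 2016).

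For (iii), pass to a subsequence along which the weights converge. Components with positive limiting weight are tight, and their limits are dominated by a multiple of $P_0$. These limits are therefore nondegenerate Gaussians. Identifiability of finite Gaussian mixtures (Yakowitz and Spragins, 1968) shows that the limiting mixing measure is $G_0$.

**Condition 5 for Gaussian location kernels.** Put $q(\theta)=\prod_l(1-e^{-|\theta-\theta_l^0|^2/s})$. For large $s$, this is a constant plus a linear combination of Gaussian densities whose covariances exceed that of the kernel. So $q(\theta)=P_\theta\varphi$ for a bounded $\varphi$. Now $P_0\varphi=0$ and $q\ge c\varrho^2$, and it remains to rescale $\varphi$.

**Condition 5 on a compact set.** Assume Condition 4(i), and that $\theta\mapsto f_\theta$ is $L^1$-continuous. Assume also strong identifiability: the kernels at finitely many distinct points, together with the distinct first and second partial derivatives at the true atoms, are linearly independent.

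Let $\mathcal V$ be the span of the functions in Condition 4(ii). For $\theta$ not a true atom, let $R_\theta$ be the first-order Taylor remainder of $f_\theta$ at a nearest true atom, divided by $\varrho(\theta)^2$. Together with the functions $\frac12e^\top\nabla^2f_{\theta_l^0}e$, $|e|=1$, these form a compact subset of $L^1$. The set $\mathcal C$ of convex combinations of $K$ of them is compact, and is disjoint from $\mathcal V$ by strong identifiability.

By Hahn–Banach and a finite cover, there are finitely many bounded $\varphi_a$ that annihilate $\mathcal V$ and satisfy $\max_a\int g\varphi_a\ge1$ for all $g\in\mathcal C$. Since $f_G-f_0\in\mathcal V+(\int\varrho^2dG)\,\mathcal C$, Condition 5 follows.

## Appendix C. Proofs of the results of Section 4

### C.1 Bounds on the marginal likelihood

The volume computations below follow the approach of Rousseau and Mengersen (2011). Related evidence bounds appear in Yamazaki (2012) and Ascolani (2026). We need matching upper and lower bounds for general laws of the weights.

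Assume Condition 4, and consider a mixture with $k$ components, $K_0\le k\le K$. Put
$$D=K_0(d+1)-1,\qquad w_*=\frac{\min_lw_l^0}{2K},\qquad\mathcal W=\{w:w_1,\dots,w_{K_0}\ge w_*\}.$$
Let $x=(x_j)_{j>K_0}=(w_{K_0+1},\dots,w_k)$, and put
$$\Lambda_n(x)=\prod_{j>K_0}(1+\sqrt n\,x_j)^{-d/2}.$$
Densities on the simplex refer to the coordinates $(w_2,\dots,w_{K_0},x)$. An integral over an empty list of coordinates means evaluation.

**Lemma 5.** *Suppose that the weights are exchangeable, with density at most $\nu(x)$ on $\mathcal W$. Let $E$ be an event determined by the weights and allocations and invariant under relabelling, with $\Pi(E\mid w)\le e(x)^2$ on $\mathcal W$. For each $M\ge1$, there is an event $\Omega$ determined by $X_{1:n}$ such that $P_0(\Omega^c)\le C/M^2$ and*
$$\mathbb E_0[N_n(E)1_\Omega]\le Ce^{-cn/M^2}+CM^Cn^{-D/2}\int e(x)\nu(x)\,dx.$$
*Under Condition 5, the integrand may be multiplied by $\Lambda_n(x)$.*

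*Proof.* We use three bounded test functions.

By Condition 4(ii), there is a bounded vector $\varphi_1$ dual to the kernels and their first derivatives at the true atoms. Put $b_l=w_l(\theta_l-\theta_l^0)$. Then
$$\sum_{l\le K_0}w_lP_{\theta_l}\varphi_1=(w_l,b_l)_{l\le K_0}+\sum_{l\le K_0}w_lR_l(b_l/w_l),$$
where $|R_l(v)|\le C|v|^2$ and $|\nabla R_l(v)|\le C|v|$. On the convex set $\{w_*\le w_l\le1,\ |b_l|\le\eta w_l\}$, the last sum has derivative $O(\eta)$. For a fixed small $\eta$, the map is therefore bi-Lipschitz, also in the coordinates $(w_l,\theta_l)$.

Fix the weights and atoms of the other components. The set where $|P_G\varphi_1-P_0\varphi_1|\le s$ then has diameter at most $Cs$ in the $D$ free coordinates. Integrating over these coordinates gives, for all $a>0$,
$$\int e^{-a|P_G\varphi_1-P_0\varphi_1|^2}\,dw_2\cdots dw_{K_0}\,dH^{K_0}\le Ca^{-D/2}.\tag{19}$$

Call $G$ anchored if, after relabelling, $w\in\mathcal W$ and $|\theta_l-\theta_l^0|\le\eta$ for $l\le K_0$. By Condition 4(iii), there is a bounded vector $\varphi_2$ with $|P_G\varphi_2-P_0\varphi_2|\ge1$ whenever $G$ is not anchored.

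Let $\varphi_3$ be the function in Condition 5 if that condition is assumed, and zero otherwise. Put $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ and $\Omega=\{|P_n\varphi-P_0\varphi|\le M/\sqrt n\}$. Chebyshev's inequality bounds $P_0(\Omega^c)$, and Hoeffding's inequality gives
$$P_G^n(\Omega)\le C\exp(-cn|P_G\varphi-P_0\varphi|^2/M^2).$$
By (6) and Cauchy–Schwarz,
$$\mathbb E_0[N_n(E)1_\Omega]\le\mathbb E\big[\Pi(E\mid w)^{1/2}P_G^n(\Omega)^{1/2}\big].$$

The non-anchored part is at most $Ce^{-cn/M^2}$. For the anchored part, use symmetry and (19). Under Condition 5, each extra atom contributes a further factor
$$\int\exp(-cnx_j^2\varrho^4/M^2)\,dH\le CM^{d/2}(1+\sqrt n\,x_j)^{-d/2},$$
because $H(\varrho\le s)\le Cs^d$. ∎

**Lemma 6.** *Let $\mu$ be a finite measure on the simplex with density at least $\nu(x)$ on $\mathcal W$. For small $\varepsilon>0$, with probability at least $1-C\varepsilon^2$,*
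$$\min_{m\le n}\int L_m(G)\,d\mu\,dH^k\ge c\,\varepsilon^Cn^{-D/2}\int_{\sum_jx_j\le w_*}\Lambda_n(x)\nu(x)\,dx.$$
*The constants do not depend on $\mu$, $n$ or $\varepsilon$.*

*Proof.* Restrict to the parameters with $\sum_jx_j\le w_*$ that satisfy:

- $|w_l-w_l^0|\le\varepsilon/\sqrt n$ and $|\theta_l-\theta_l^0|\le\varepsilon/\sqrt n$, for $2\le l\le K_0$;
- $|\theta_j-\theta_1^0|\le\varepsilon(1+\sqrt n\,x_j)^{-1/2}$, for $j>K_0$;
- $|w_1(\theta_1-\theta_1^0)+\sum_{j>K_0}x_j(\theta_j-\theta_1^0)|\le\varepsilon/\sqrt n$.

These weights lie in $\mathcal W$. Integrating first over $\theta_1$ shows that the set has at least the stated mass.

On this set, $\sum_{j>K_0}x_j|\theta_j-\theta_1^0|^2\le C\varepsilon^2/\sqrt n$. By Cauchy–Schwarz, the same bound holds for $|\theta_1-\theta_1^0|^2$. Taylor's formula gives $\|f_G/f_0-1\|_{L^2(P_0)}\le C\varepsilon/\sqrt n$. Hence
$$\mathbb E_0(L_n(G)-1)^2\le(1+C\varepsilon^2/n)^n-1\le C'\varepsilon^2.$$
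The average of $L_m(G)$ over the set is a martingale with mean one. By Doob's inequality, it stays above $1/2$ up to time $n$ with probability at least $1-C\varepsilon^2$. ∎

We also use the elementary estimate
$$\mathcal I_n(a,b):=\int_0^1x^{a-1}(1+\sqrt n\,x)^{-b}\,dx\asymp\frac{n^{-a}}{r_n(a,b)},\qquad a,b>0.\tag{20}$$

### C.2 Proof of Theorem 4

**(a) Pitman–Yor multinomial process.** Use Lemma 4 with $j=K_0$ and $\lambda=w_*$. Let $S=(S_j)_{j>K_0}$ have i.i.d. stable coordinates, without tilting. For $F\ge0$,
$$\int F(x)\nu_+(x)\,dx=\int_0^\infty(1+t)^{-1-\gamma}\,\mathbb EF(S/t)\,dt,\tag{21}$$
and there is an analogous formula for $\nu_-$.

Stable variables have all negative moments, so $\mathbb E\Lambda_n(S/t)\le C(1+\sqrt n/t)^{-\gamma_*}$. For $t\ge1$, restricting to $S_j\le w_*/K$ gives the reverse inequality, within the region of Lemma 6. After the substitution $x=1/t$, the integrals in both lemmas are of order $\mathcal I_n(\gamma,\gamma_*)$. Thus $n^{-D/2}\mathcal I_n(\gamma,\gamma_*)/Z_n$ is bounded in probability, and under Condition 5,
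$$Z_n\asymp_Pn^{-D/2}\mathcal I_n(\gamma,\gamma_*).\tag{22}$$

For $E=\{K_n<K\}$, take $e(x)=\sqrt Ke^{-nw_*/2}+\sum_je^{-nx_j/2}$. Lemma 5 and (17) give
$$\mathbb E_0[N_n(K_n<K)1_\Omega]\le Ce^{-cn/M^2}+CM^Cn^{-D/2-\gamma}.\tag{23}$$
With (20), this proves $\Pi_n(K_n<K)=O_P(r_n(\gamma,\gamma_*))$.

For the almost sure bound, note that the events $\{K_n<K\}$ decrease with $n$. So $N_n(K_n<K)$ is a nonnegative supermartingale under $P_0$. At $n=2^i$, apply (23) with $M=i$, followed by the maximal inequality. Apply Lemma 6 at time $2n$ with $\varepsilon=1/i$. Outside events of probability $O(i^{-2})$, we obtain
$$\sup_{m\ge n}N_m(K_m<K)\le i^Cn^{-D/2-\gamma},\qquad\min_{m\le2n}Z_m\ge i^{-C}n^{-D/2}\mathcal I_n(\gamma,\gamma_*).$$
Borel–Cantelli gives the claim.

It remains to bound $N_n(K_n=k)$ from below. Put $r=k-K_0$. Let $E$ be the event that:

- all extra weights lie in $[1/n,2/n]$, and all extra atoms lie in a fixed small ball around $\theta_1^0$;
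- $w_2,\dots,w_{K_0}$ and $\theta_1,\dots,\theta_{K_0}$ are within $\varepsilon/\sqrt n$ of their true values;
- the first $r$ extra components receive one observation each, and the other extra components receive none.

Given the first requirement, the third has probability bounded below. So (17) gives $\Pi(E)\ge c_\varepsilon n^{-D/2-\gamma}$.

Condition on $E$ and on the weights and atoms. Then $r$ uniformly placed observations come from the extra atoms. The others are i.i.d. from a density with $\chi^2$-divergence at most $C\varepsilon^2/n$ from $f_0$, for large $n$. Replacing this density by $f_0$ changes the law of the data by at most $C\varepsilon$ in total variation. The resulting likelihood ratio with respect to $P_0^n$ is a $U$-statistic of order $r$, with mean one and variance $O(1/n)$.

Let $E'$ be the part of $E$ on which the first $K_0$ components are occupied. Then $\Pi(E'\mid E)\to1$ and $E'\subset\{K_n=k\}$. Since $N_n(E')/\Pi(E')$ is the density of the data given $E'$ with respect to $P_0^n$,
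$$\mathbb E_0\big|N_n(E')/\Pi(E')-1\big|\le C\varepsilon+o(1).$$
So $N_n(K_n=k)\ge c_\varepsilon' n^{-D/2-\gamma}$ with probability at least $1-C\varepsilon-o(1)$. Combine this with (20) and (22).

**(b) Dirichlet multinomial process.** Put $a=\alpha/K$. Let $Z_n^{(k)}$ be the analogue of $Z_n$ for $k$ components with $\mathrm{Dir}(a,\dots,a)$ weights. On $\mathcal W$, their density is comparable to $\prod_jx_j^{a-1}$. Lemmas 5 and 6 give
$$Z_n^{(k)}\asymp_Pn^{-D/2}\mathcal I_n(a,d/2)^{k-K_0}.$$
The sum of the first $k$ Dirichlet weights is independent of their proportions. Therefore
$$\Pi_n(z_1,\dots,z_n\le k)=\frac{(ka)_n}{(Ka)_n}\,\frac{Z_n^{(k)}}{Z_n^{(K)}}\asymp_Pr_n(a,d/2)^{K-k}.$$
The probability $\Pi_n(K_n\le k)$ lies between this quantity and $\binom Kk$ times it. By Lemma 5 with $e=\sqrt Ke^{-nw_*/2}$, the probability $\Pi_n(K_n<K_0)$ is $o_P(n^{-C})$ for every $C$. Since $r_n\to0$, taking differences proves (b).

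**(c) Normalized generalized gamma multinomial process.** For $1\le k<K$, put $T=\sum_{j\le k}J_j$, $R=\sum_{j>k}J_j$ and $B=\tau(1-k/K)/\sigma$. Then
$$e^{-Bu^\sigma}\le\mathbb Ee^{-uR}\le Ce^{-Bu^\sigma},\qquad\mathbb Ee^{\beta T}<\infty.$$
Moreover,
$$\min_{t>0}\{\beta t+B(n/t)^\sigma\}=\kappa_kn^{\sigma/(1+\sigma)},$$
and the minimum is attained at some $t_n\asymp n^{\sigma/(1+\sigma)}$.

Let $\Gamma_n$ be an independent $\mathrm{Gamma}(n,1)$ variable. Then $\mathbb E(1+R/T)^{-n}=\mathbb Ee^{-\Gamma_nR/T}$. The event $\Gamma_n<(1-\varepsilon)n$ is exponentially unlikely, so
$$\Pi(K_n\le k)\le\binom Kk\mathbb E(1+R/T)^{-n}\le Ce^{-cn}+C\,\mathbb E[e^{\beta T}]\,e^{-\kappa_k((1-\varepsilon)n)^{\sigma/(1+\sigma)}}.$$
Lemma 6 and $\mathbb E_0Z_n=1$ give $\log Z_n=O_P(\log n)$. By (6), we conclude that
$$\log\Pi_n(K_n\le k)\le-(\kappa_k+o_P(1))\,n^{\sigma/(1+\sigma)}.$$

For the reverse inequality, let $k\ge K_0$. We have $N_n(z_1,\dots,z_n\le k)=\int L_n\,d\mu_n\,dH^k$, where
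$$\mu_n(dv)=\mathbb E\big[(1+R/T)^{-n};\ (J_1,\dots,J_k)/T\in dv\big].$$
The density of $J_j$ is proportional to $e^{-\beta s}$ times a rescaled stable density. Use $(1+R/T)^{-n}\ge e^{-nR/T}$, and restrict $T$ to $[t_n,t_n+1]$. On $\{\min_jv_j\ge w_*/(2K)\}$, the density of $\mu_n$ is then at least $n^{-C}\exp(-\kappa_kn^{\sigma/(1+\sigma)})$ for large $n$. Lemma 6 gives the matching lower bound for $\Pi_n(K_n\le k)$. Since $\kappa_k$ is strictly decreasing in $k$, the same asymptotics hold for $\Pi_n(K_n=k)$. ∎

### C.3 Proof of Theorem 5

In each case, the unwanted event implies $x\in A_n$ on $\mathcal W$ for large $n$, where $A_n$ is given below. By Lemma 5 and (22), it suffices to show that $\int_{A_n}\Lambda_n\nu_+=o(\mathcal I_n(\gamma,\gamma_*))$. We use (21) throughout.

(a) Let $A_n$ be the set where some $\sqrt n\,x_j$ lies outside $[M_n^{-1},M_n]$. Substituting $t=\sqrt n\,u$ bounds the integral by
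$$n^{-\gamma/2}\int_0^\infty u^{-1-\gamma}\,\mathbb E\Big[1\{S_j/u\notin[M_n^{-1},M_n]\text{ for some }j\}\prod_j(1+S_j/u)^{-d/2}\Big]du.$$
Without the indicator, the integral is finite because $0<\gamma<\gamma_*$. Dominated convergence gives $o(n^{-\gamma/2})$, as required.

(b) Let $A_n=\{\max_jx_j>\varepsilon\}$. We have
$$\Lambda_n(S/t)\le n^{-\gamma_*/2}\,t^{\gamma_*}\prod_jS_j^{-d/2}.\tag{24}$$
Since $\gamma=\gamma_*$, the integral is at most
$$n^{-\gamma_*/2}\,\mathbb E\Big[\log\big(1+\max_jS_j/\varepsilon\big)\prod_jS_j^{-d/2}\Big]=O(n^{-\gamma_*/2}).$$
This suffices, because $\mathcal I_n(\gamma_*,\gamma_*)\asymp n^{-\gamma_*/2}\log n$.

(c) Let $A_n=\{\min_jx_j<M_n^{-1}\}$. Since $\gamma>\gamma_*$, the function $(1+t)^{-1-\gamma}t^{\gamma_*}$ is integrable. By (24) and dominated convergence, the integral is $o(n^{-\gamma_*/2})$, while $\mathcal I_n(\gamma,\gamma_*)\asymp n^{-\gamma_*/2}$. ∎
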